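\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\INC}{{\tt INC}}
\newcommand{\Kinf}{K{\tt infusion}}
\newcommand{\LIS}{{\tt LIS}}
\newcommand{\LDS}{{\tt LDS}}

\begin{document}
\pagestyle{plain}
\title{When is $K$-theoretic rectification well-defined?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By [Thomas-Yong '09], an increasing tableau that $K$-rectifies to a
superstandard tableau does so under every rectification order. We extend
this to a reduction theorem for increasing targets, which gives new forms
of the $K$-theoretic Littlewood-Richardson rule. We also give a second
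test for order independence, which makes no assumption on the target.
Using it, we prove that no efficient test is complete unless
${\sf P}={\sf NP}$: order independence is {\sf coNP}-complete, already
for inner shapes with two corners. The number of corners is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study how far Sch\"utzenberger's confluence theorem
\cite{Sch} extends to the \emph{jeu de taquin for increasing tableaux}
of Thomas and Yong \cite{TY}.

Let $C_{\lambda,\mu}^{\nu}$ be the structure constants of the
Grothendieck ring of a Grassmannian in its basis of Schubert structure
sheaves. An increasing tableau may have several $K$-rectifications.
However, if one of them is the superstandard tableau $S_\mu$, then there
is no other \cite[Theorem~1.2]{TY}. The tableaux of shape $\nu/\lambda$
for which this happens are counted by $|C_{\lambda,\mu}^{\nu}|$
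\cite[Theorem~1.4]{TY}. The first of these theorems is a test for order
independence that requires only one rectification. We give two more such
tests, and then show that a complete one should not be expected.

\subsection{Main definitions}
An {\bf increasing tableau} is a filling of a skew shape $\nu/\lambda$
by integers, strictly increasing in rows and columns. All our tableaux
are increasing. We call $\lambda$ the {\bf inner shape}, and write
$\INC(\nu/\lambda)$ for the tableaux whose set of labels is
$\{1,\ldots,q\}$ for some $q$. The {\bf superstandard} tableau $S_\mu$
numbers the boxes of $\mu$ row by row. Small tableaux are written one
row at a time, as in $S_{(3,2)}=123/45$.

A {\bf slide} starts with a $\bullet$ in each of a set of maximally
southeast boxes of $\lambda$. The labels $i$ are then processed in
increasing order by a {\bf switch}: every $\bullet$ adjacent to an $i$
becomes an $i$, and at the same time every $i$ adjacent to a $\bullet$
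becomes a $\bullet$. Reverse slides undo slides. A
{\bf rectification order} for $T$ is a tableau $A\in\INC(\lambda)$; one
slides into the boxes of its largest label first, and so on. If each
label of $A$ is written in the boxes vacated by its slide, the outcome is
a pair
\[\Kinf(A,T)=(\Kinf_1(A,T),\Kinf_2(A,T)),\]
whose first member is a {\bf $K$-rectification} of $T$. The same
definition applies when $A$ is skew. A {\bf reverse rectification} is a
result of reverse slides whose outer shape is a rectangle.

Write $T\equiv T'$ if $T$ and $T'$ are connected by slides and reverse
slides. Call $T$ {\bf rigid} if its class contains exactly one tableau of
straight shape. The rigid tableaux of straight shape are the
\emph{unique rectification targets} of Buch and Samuel \cite{BS}. These
are precisely the tableaux that can replace $S_\mu$ in
\cite[Theorem~1.2]{TY}, and each of them can replace it in the
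Littlewood-Richardson rule as well \cite{BS}.

\subsection{Main results}
For $U$ of straight shape, let $\rho U$ be $U$ without its first row.

\begin{Theorem}
\label{thm:reduction}
Let $U$ be a nonempty increasing tableau of straight shape, let $y$ be the
last entry of its first row, and let $U^*$ be any reverse rectification
of $U$. Suppose that either
\begin{itemize}
\item[(i)] $L$ is the last row of $U^*$, and all its entries exceed $y$; or
\item[(ii)] $L$ is the last column of $U^*$, and its top entry is $y$.
\end{itemize}
Then $U$ is rigid if and only if both $\rho U$ and $U^*\setminus L$ are
rigid.
\end{Theorem}

The transposed statement also holds. For $U=S_\mu$, case (ii) applies and
$L$ consists of the last entries of the rows. Both smaller tableaux are
then equivalent to superstandard tableaux on smaller alphabets, so
Theorem~\ref{thm:reduction} contains \cite[Theorem~1.2]{TY}.

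\begin{Example}
\label{exa:new}
Let
\[U=\begin{array}{ccc}1&2&3\\2&5&6\\4&&\end{array},\qquad
U^*=\begin{array}{ccc}&&1\\1&2&3\\4&5&6\end{array}.\]
Case (i) applies. Here $\rho U$ is a relabeled transpose of a
superstandard tableau, and $U^*\setminus L\equiv 123/2$ is rigid by
\cite[Corollary~4.7]{BS}. Hence $U$ is rigid, and
$|C_{\lambda,(3,3,1)}^{\nu}|$ counts the $T\in\INC(\nu/\lambda)$ that
$K$-rectify to $U$.
\end{Example}

Our second test looks at $\Kinf_2(A,T)$ instead. For distinct boxes
$u,v$, write $u<v$ if $u$ is weakly northwest of $v$, and $u\prec v$ if
$u$ is weakly southwest of $v$. A {\bf layout} of a straight shape
$\lambda$ is a surjection $f$ from a skew shape onto $\lambda$ such that
\begin{itemize}
\item[(L1)] $u<v$ implies $f(u)<f(v)$; and
\item[(L2)] $f(u)\prec f(v)$ implies $u\prec v$.
\end{itemize}

\begin{Theorem}
\label{thm:layout}
Let $T\in\INC(\nu/\lambda)$. If $\Kinf_2(A,T)=A\circ f$ for some
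rectification order $A$ and some layout $f$ of $\lambda$, then $T$ has
only one $K$-rectification.
\end{Theorem}

When $\lambda$ is a rectangle the hypothesis always holds
(Remark~\ref{rem:rect}). So this extends the theorem of Thomas and Yong
that $K$-rectification is well-defined if the inner shape has one corner
\cite[Theorem~1.2]{TY2}.

The ideal form of \cite[Theorem~1.2]{TY} would be an efficiently
checkable condition that is both necessary and sufficient. Our last
theorem rules this out, unless ${\sf P}={\sf NP}$, as soon as there is a
second corner. Shapes are given as diagrams.

\begin{Theorem}
\label{thm:hard}
Deciding whether $T\in\INC(\nu/\lambda)$ has only one $K$-rectification
is {\sf coNP}-complete. This remains true when $\lambda$ is a rectangle
with its last row shortened and $T$ has at most two $K$-rectifications.
The same holds for deciding whether all $K$-rectifications of $T$ have
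the same shape.
\end{Theorem}

We briefly review earlier work on rigid tableaux. Buch and Samuel
\cite{BS} showed that \emph{minimal} tableaux, those with $i+j-1$ in box
$(i,j)$, are rigid. They also showed that rigidity is kept on placing a
tableau in the corner of a minimal fat hook. Patrias and Pylyavskyy
\cite{PP} asked for a characterization. Gaetz et al.\ \cite{G} added the
\emph{right-alignable} tableaux and settled hook shapes.
Example~\ref{exa:new} lies outside these families. For other posets, see
\cite{BS,IPZ}. We do not obtain a full characterization of rigid
tableaux; Section~7 describes what is left.

\subsection{Organization of this paper}
In Section~2 we prove an exchange property of rigid tableaux, and in
Section~3 we deduce Theorem~\ref{thm:reduction}.
Theorem~\ref{thm:layout} is proved in Section~4. In Section~5 we explain
how to compute with a fixed sequence of slides. These two sections are
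combined in Section~6 to prove Theorem~\ref{thm:hard}. Section~7 contains
concluding remarks.

\section{Infusion and rigid tableaux}

The {\bf reading word} of a tableau lists its rows from the bottom up.
{\bf $K$-Knuth equivalence} of words is generated by the moves
\[xx\equiv x,\qquad xyx\equiv yxy,\qquad\mbox{and, for $x<y<z$,}\quad
xzy\equiv zxy,\qquad yxz\equiv yzx.\]
Let $\LIS$ and $\LDS$ be the lengths of a longest strictly increasing and
a longest strictly decreasing subsequence. Subscripts, as in
$w_{\leq t}$, denote restriction to an interval of labels. We use the
following known facts.
\begin{itemize}
\item[(F1)] $\Kinf$ is an involution. It can be computed in stages, by
splitting either argument into its small and its large labels
\cite[Theorem~3.1 and Lemma~3.3]{TY}.
\item[(F2)] $T\equiv T'$ if and only if their reading words are
$K$-Knuth equivalent \cite[Theorem~6.2]{BS}.
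\item[(F3)] Equivalent words have equivalent restrictions to any interval
\cite[Lemma~5.5]{BS}. They have the same $\LIS$ and $\LDS$, which for a
straight tableau are its numbers of columns and rows
\cite[Theorem~6.1]{TY}. They also have the same product in the $0$-Hecke
monoid \cite[Corollary~6.5]{BS}.
\end{itemize}
By (F3), the $j$-th entry in the first row of a straight tableau $U$ is
the least $t$ with $\LIS(U_{\leq t})=j$. So equivalent straight tableaux
have the same first row.

Let $T^{\#}$ be $T$ rotated by $180^\circ$, with its labels negated. This
operation exchanges slides and reverse slides. The next lemma is in the
spirit of the criterion in \cite[Section~4]{BS}.

\begin{Lemma}
\label{lemma:box}
A straight tableau $U$ is rigid if and only if it has only one reverse
rectification in each sufficiently large rectangle $\Lambda$. In that
case it has only one in every rectangle containing it, and $U^{\#}$ is
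rigid.
\end{Lemma}
\begin{proof}
Let $U$ have shape $\mu\subseteq\Lambda$, and let $\mu^\vee$ be the
rotation of $\Lambda/\mu$. Some standard tableau $D_0$ of shape
$\Lambda/\mu$ has ordinary rectification $S_{\mu^\vee}$. By
\cite[Theorem~1.2]{TY}, $\Kinf(U,D_0)=(S_{\mu^\vee},V)$ for some $V$.

By (F1), the relation $\Kinf(U,D)=(A,V)$ is a bijection between some of
the $D\in\INC(\Lambda/\mu)$ and some of the $A\in\INC(\mu^\vee)$. These
two sets have the same size, so the relation involves every $D$ if and
only if it involves every $A$. That is, $V$ is the only reverse
rectification of $U$ in $\Lambda$ if and only if $U$ is the only
$K$-rectification of $V$. The latter holds when $U$ is rigid.

Conversely, suppose both hold, and let $T$ be a tableau inside $\Lambda$
having $U$ as a $K$-rectification. A reverse rectification of $T$ is also
one of $U$, so it is $V$. Every $K$-rectification of $T$ is then one of
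$V$, so it is $U$. If this is true in all large $\Lambda$, then slides
and reverse slides preserve the property of having $U$ as the only
$K$-rectification. Hence $U$ is rigid.

Finally, if $U$ is rigid, every tableau in its class with rectangular
outer shape is a reverse rectification of $U$. There is only one of these
up to translation, so $U^{\#}$ is rigid.
\end{proof}

Now fix shapes $\alpha\subseteq\nu\subseteq\Lambda$, a tableau
$A\in\INC(\nu/\alpha)$ and an integer $t$. Let $B$ have shape $\alpha$ and
labels at most $t$. Let $C$ have shape $\Lambda/\nu$ and labels greater
than $t$. Put
\[B^\circ=\Kinf_2(B,A),\qquad C^\circ=\Kinf_1(A,C),\qquad
[B,C]=B\cup C^\circ.\]
Then $[B,C]$ is straight, and by (F1) it has $B^\circ\cup C$ as a reverse
rectification.

\begin{Proposition}
\label{prop:exchange}
If $[B',C]$, $[B',C']$ and $[B,C']$ are rigid, then $B^\circ\cup C$ is
the only reverse rectification of $[B,C]$ in $\Lambda$.
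\end{Proposition}
\begin{proof}
Define subsets of $\INC$-tableaux by
\[X(C)=\{\Kinf_1(C^\circ,D)\},\qquad Y(B)=\{\Kinf_2(E,B^\circ)\}.\]
Here $D$ runs over all fillings of the part of $\Lambda$ southeast of
$C^\circ$, and $E$ over all fillings of the inner shape of $B^\circ$.

Consider first any pair for which $[B,C]$ is rigid. By
Lemma~\ref{lemma:box}, the equation $\Kinf([B,C],D)=(E,B^\circ\cup C)$
matches every $D$ with an $E$ and every $E$ with a $D$. Computing this
infusion in two stages gives three statements:
\begin{enumerate}
\item $\Kinf_2(C^\circ,D)=C$ for all $D$;
\item $\Kinf_2(B,A_1)=B^\circ$ for all $A_1\in Y(B)$;
\item $X(C)=Y(B)$.
\end{enumerate}

Now take the pair in the proposition. Statement (1) involves only $C$, so
it follows from the rigidity of $[B',C]$. Likewise (2) follows from that
of $[B,C']$. Also $X(C)=Y(B')=X(C')=Y(B)$, which is (3). Together these
give $\Kinf_2([B,C],D)=B^\circ\cup C$ for every $D$.
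\end{proof}

\section{Proof of the reduction theorem}

\begin{Lemma}
\label{lemma:down}
If a straight tableau $U$ is rigid, then so is $\rho U$.
\end{Lemma}
\begin{proof}
A straight $V\equiv\rho U$ has the same first row as $\rho U$, so the
first row of $U$ fits on top of it. The result is equivalent to $U$ by
(F2). Hence $V=\rho U$.
\end{proof}

We need the following partial converse.

\begin{Lemma}
\label{lemma:row}
Let $Z$ be straight with $a$ rows, and with first row
$z_1,\ldots,z_{b-1},y$. Assume that $z_1,\ldots,z_{b-1}$ are smaller than
all other entries, and that $\LDS(Z_{\geq y})=a$. If $\rho Z$ is rigid,
then so is $Z$.
\end{Lemma}
\begin{proof}
Call the $z_i$ \emph{tiny}. Let $w$ be a word in the class of $Z$. Since
$\LIS(w_{\leq y})=\LIS(w)$, its last letter is at most $y$. Since
$\LDS(w_{\geq y})=\LDS(w)$, that letter is at least $y$. So $w=w^0y^k$,
where $k\geq1$ and $w^0$ does not end in $y$. Let $g(w)$ be $w^0$ with the
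tiny letters deleted. We claim that a $K$-Knuth move does not change the
class of $g(w)$.

If the move avoids the final block $y^k$ in both words, this follows from
(F3). So suppose that it meets the final block of $w$. A move
$yy\equiv y$ only changes $k$. A braid move would require $w^0$ to end in
$yx$ with $x\neq y$. Then $w\equiv w^0y$ would be equivalent to a word
ending in $x$, which is impossible.

The remaining moves act on the last two letters of $w^0$ and the next
$y$. Such a move also applies to $w^0y$, and the result must end in $y$.
So the move is $xzy\equiv zxy$ with $x<y<z$. If $x$ were not tiny, then
$z_1,\ldots,z_{b-1},x,y$ would be an increasing subsequence of $w$ of
length $b+1$. Hence $x$ is tiny and $g(w)$ is unchanged. This proves the
claim.

A straight $V\equiv Z$ has the same first row as $Z$, so $g$ sends its
reading word to that of $\rho V$. Thus $\rho V\equiv\rho Z$, and $V=Z$.
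\end{proof}

The hypotheses on $Z$ hold in particular when its whole first row is
smaller than all its other entries.

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:reduction}:}
If $U$ is rigid, apply Lemma~\ref{lemma:down} to $U$, and apply it or its
transpose to $(U^*)^{\#}$. With Lemma~\ref{lemma:box}, this shows that
$\rho U$ and $U^*\setminus L$ are rigid.

Conversely, assume that these two are rigid. Let $U$ have $a$ rows and
$b$ columns; by (F3), so does $U^*$. Let $\Lambda$ be any large
rectangle. After translating $U^*$ by reverse slides, we have
$U^*=\Kinf_2(U,D)$ for some $D$ filling the rest of $\Lambda$. Put $t=y$
in case (i) and $t=y-1$ in case (ii). Set
\[B=U_{\leq t},\qquad A=\Kinf_1(U_{>t},D),\qquad C=U^*_{>t}.\]
Then $U=[B,C]$, $U^*=B^\circ\cup C$, and $C$ contains $L$. Obtain $B'$
from $B$ by giving its first row new labels smaller than all others.
Obtain $C'$ from $C$ by giving $L$ new labels larger than all others. By
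Proposition~\ref{prop:exchange} and Lemma~\ref{lemma:box}, it suffices to
show that $[B',C]$, $[B,C']$ and $[B',C']$ are rigid.

We have $\rho[B',C]=\rho U$, and Lemma~\ref{lemma:row} applies to
$[B',C]$. Indeed, in case (i) the whole first row has been made small. In
case (ii) all of it except $y$ has, and $\LDS(U_{\geq y})=a$ because of
the column $L$. So $[B',C]$ is rigid.

Next, $[B,C']\equiv B^\circ\cup C'$. The straight tableau
$(B^\circ\cup C')^{\#}$ has its smallest labels along its first row in
case (i), and along its first column in case (ii). The rest of it is
$(U^*\setminus L)^{\#}$. By Lemmas~\ref{lemma:box} and~\ref{lemma:row},
$[B,C']$ is rigid. It has $a$ rows and $b$ columns.

Finally, $\rho[B,C']$ is rigid by Lemma~\ref{lemma:down}. In case (i),
the first row of $[B,C']$ is that of $B$. In case (ii), let $y'$ be the
new top entry of $L$. It is the last letter of the reading word of
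$B^\circ\cup C'$, and the labels below $y'$ have $\LIS$ equal to $b-1$.
So the first row of $[B,C']$ is that of $B$ followed by $y'$, and the
labels at least $y'$ have $\LDS$ equal to $a$. In both cases
$\rho[B',C']=\rho[B,C']$ and Lemma~\ref{lemma:row} applies to $[B',C']$.
\qed

\section{Layouts}

The next result extends the \emph{strong $K$-dual equivalence} of
rectangular tableaux \cite[Section~3]{TY2}. Layouts are also related to
the \emph{repetitive reading words} of \cite{G}.

\begin{Proposition}
\label{prop:layout}
Let $f$ be a layout of $\lambda$, and let $E$ fill the inner shape of its
domain. Then there is a single tableau $G$ such that
\[\Kinf(A,G)=(E,A\circ f)\quad\mbox{for all $A\in\INC(\lambda)$.}\]
\end{Proposition}
\begin{proof}
Fix a standard $A$, and identify its labels with the boxes of $\lambda$.
We follow a slide of $A\circ f$ one switch at a time, writing $f(u)$ for
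the current label of a box $u$. Two $\bullet$'s never share a row or
column. Assume that (L1) and (L2) hold on the labeled boxes.

Suppose that a $\bullet$ at $h$ has labeled boxes $u$ below it and $v$ to
its right. We claim that $f(u)$ and $f(v)$ are equal or comparable under
$<$. If not, then by (L2) $f(u)$ is strictly southwest of $f(v)$. Let
$m\in\lambda$ be the box in the column of $f(u)$ and the row of $f(v)$.
By (L2), $m$ labels a box $w$ with $u\prec w\prec v$. As $w\neq h$, we
get $u<w$. This contradicts (L1), since $m<f(u)$.

Now let a label $p$ move into $h$. By symmetry, assume that it comes from
$u$. If $v$ is labeled, the claim gives $p\leq f(v)$. Let $w$ be a box
with a label other than $p$.

For (L1), if $w<h$ then $w<u$. If $w>h$ then $w>u$ or $w\geq v$. In each
case the required inequality follows.

For (L2), if $f(w)\prec p$ then $w\prec u\prec h$. If $p\prec f(w)$ then
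$u\prec w$, so $h\prec w$ unless $w$ is in the row of $u$. In that event
$p<f(w)$ too, so $p$ and $f(w)$ lie in one row of $\lambda$. The box $w'$
above $w$ satisfies $p\leq f(v)\leq f(w')<f(w)$. Hence
$f(w')\prec f(w)$, contradicting (L2).

So (L1) and (L2) persist. A slide is determined by comparing, at each box
that a $\bullet$ visits, the entries below it and to its right. By the
claim, these comparisons have the same outcome for every
$A\in\INC(\lambda)$. Therefore the slide takes $A\circ f$ to $A\circ f'$
for a layout $f'$ independent of $A$, and it vacates the same boxes.

A layout with straight domain is the identity. To see this, let the box
$(r,c)$ have label $(i,j)$. By (L1) and (L2), every box labeled $(i,j)$ is
strictly east of every box labeled $(i,j-1)$. So $c\geq j$, and similarly
$r\geq i$. On the other hand, (L1) gives $i+j\geq r+c$.

Thus $\Kinf(E,A\circ f)=(A,G)$ with $G$ independent of $A$. Now apply
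(F1).
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:layout}:}
Take $E=\Kinf_1(A,T)$ in Proposition~\ref{prop:layout}. Then $G=T$ by
(F1), so every rectification order gives $E$.\qed

\begin{Remark}
\label{rem:rect}
If $\lambda$ is a rectangle, the same argument rotated by $180^\circ$
shows that reverse slides preserve layouts. Since $\Kinf_2(A,T)$ is
obtained from $A$ by reverse slides, the hypothesis of
Theorem~\ref{thm:layout} then holds for all $T$.
\end{Remark}

\section{Computing with slides}

Fix $n$. Let $\sigma$ be a straight shape whose southeast boundary
consists of horizontal and vertical {\bf sides}, each longer than $n$.
Its concave corners are its {\bf sites}. A {\bf configuration}
$(P_1,\ldots,P_s)$ is the skew tableau with inner shape $\sigma$ obtained
by placing a {\bf block} $P_i$ at the $i$-th site from the southwest. A
block is a straight tableau, possibly empty, with labels in $[1,n]$. It
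has at most $n$ rows and $n$ columns, so blocks do not touch. A block
with at most one box is a {\bf cell}.

A {\bf program} is a sequence of slides. It is specified by boxes of
$\sigma$ alone, so one program applies to all configurations on $\sigma$.

\begin{Lemma}
\label{lemma:ops}
Each of the following operations is performed by a program that does not
depend on the contents of the blocks and leaves the other blocks
unchanged.
\begin{itemize}
\item {\bf Cut} a block in two, after a given row or column.
\item {\bf Copy} a cell, replacing $(x)$ by $(x,x)$.
\item {\bf Merge} two consecutive blocks into one equivalent block.
\item {\bf Feed} a cell $x$ to a one-row block $R$, replacing $(R,x)$ by
$(z,R')$. Here the cell $z$ holds the least entry of $R$ greater than $x$,
if there is one. If $x\in R$ then $R'=R$. Otherwise $x$ replaces $z$, or
is appended if $z$ is empty. If $x$ is empty, so is $z$, and $R'=R$.
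\end{itemize}
Polynomially many operations need polynomially many slides, provided the
two extreme sides of $\sigma$ are long enough; a polynomial length
suffices.
\end{Lemma}
\begin{proof}
To \emph{peel} the vertical side west of a block, slide into its boxes
one at a time from the bottom. Each row of the block that is reached
moves one step west, because the row below it has already moved.
Horizontal sides are peeled in the same way. Peeling the vertical sides
of the first $i$ blocks in turn lengthens the side above block $i$ at the
expense of an extreme side. Symmetrically, we can lengthen any vertical
side. So we can always make room.

To cut after a row, peel the part of the vertical side below that row
$n+1$ times, and then move the upper piece north. Columns are similar.

To copy a cell at $(r,c)$, first slide into the boxes below $(r,c-1)$ and
the boxes right of $(r-1,c)$. This moves nothing. Then slide into
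$(r,c-1)$ and $(r-1,c)$ simultaneously, and separate the two copies by
peeling.

To merge, slide into the rectangle of $\sigma$ between the two sites, row
by row from the bottom.

To feed, merge and then cut after the first row. During the merge, $R$
rises to the row just below $x$. Then $x$ travels west, and the entries
of $R$ behind it rise, until $x$ is above $z$. If the entry before $z$
equals $x$, the next slide identifies the two $x$'s and puts $z$ in both
rows. In either case the remaining entries rise, while the lower $z$
travels west. If there is no $z$, then $x$ ends up at the end of $R$.

Each operation adds $O(n)$ to the total length of the non-extreme sides,
which gives the bound on the size.
\end{proof}

Feeding is the one-row step of Hecke insertion \cite{BKSTY}. We say that
$R$ {\bf emits} $z$. By (F3), after the letters of a word $w$ are fed to
$R$, the row has length $\LIS(Rw)$.

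Let $M$ be the minimal tableau of shape $(n,n-1,\ldots,1)$. It lets us
erase unwanted blocks.

\begin{Lemma}
\label{lemma:erase}
Merging $M$ with any block gives $M$.
\end{Lemma}
\begin{proof}
The reading word of $M$ is a reduced word for the longest permutation of
$n+1$ letters. By (F3), the merged block has the same Hecke product, so
it has at least $\binom{n+1}{2}$ boxes. The only such block is $M$.
\end{proof}

\section{Proof of the hardness theorem}

Two rectification orders with different outcomes form a short
certificate, so both problems are in {\sf coNP}. We reduce from 3SAT
\cite{GJ}. Let $\Phi$ have $N$ variables and $m\geq1$ clauses, each on
three distinct variables.

We build $T$ so that any rectification order acts in two stages. The
first stage chooses a truth assignment. The second stage is forced, by
Proposition~\ref{prop:layout}, to be a fixed program. This program
evaluates $\Phi$ and erases everything except the answer.

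\subsection{The alphabet}
Let $\sigma_0$ be the shape with $N$ concave corners and all sides of
length $3m+4$. Put $\ell=|\sigma_0|+3m+15$ and $n=(2m+2)\ell$. Divide
$[1,n]$ into consecutive intervals of size $\ell$,
\[I_0<\Pi_0<I_1<\Pi_1<\cdots<I_m<\Pi_m.\]
Write $\bar k=|\sigma_0|+k$. Take the three literals of clause $j$ in the
order of their variables. Their {\bf markers} are the second, seventh and
twelfth elements of $I_j$, respectively.

\subsection{Choosing an assignment}
For each variable, let $c_1<\cdots<c_h$ list the numbers $x-1,x,x+2$, as
$x$ runs over the markers of its occurrences. Thus $h\leq3m$. Its
{\bf gadget} is the following tableau, with inner shape $(2,1)$:
\[\begin{array}{cccccc}
\cdot&\cdot&\bar2&\bar5&\cdots&\overline{h+4}\\
\cdot&\bar1&\bar4&c_1&\cdots&c_h\\
\bar1&\bar3&&&&
\end{array}\]
It extends an example from \cite[Section~8]{TY}. Direct computation gives
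the $K$-rectifications
\[{\tt true}=\begin{array}{cccccc}
\bar1&\bar2&\bar4&\bar5&\cdots&\overline{h+4}\\
\bar3&c_1&\cdots&c_h&&
\end{array}\]
for the order $12/3$, and
\[{\tt false}=\begin{array}{cccccc}
\bar1&\bar2&\bar4&\bar5&\cdots&\overline{h+4}\\
\bar3&\bar4&c_1&\cdots&c_h&
\end{array}\]
for the other two orders, $13/2$ and $12/2$. So the order determines the
position of the run $c_1,\ldots,c_h$.

For an assignment $\xi$, let $Y_\xi$ be the straight tableau consisting
of $S_{\sigma_0}$ together with, in its $i$-th concave corner, the tableau
{\tt true} or {\tt false} of the $i$-th variable, as $\xi$ dictates.

\begin{Lemma}
\label{lemma:choice}
One can construct a tableau $W_0$ with inner shape $(2N,N)$ whose
$K$-rectifications are exactly the $Y_\xi$.
\end{Lemma}
\begin{proof}
Let $\theta$ consist of a copy of $(2,1)$ in each concave corner of
$\sigma_0$. Let $B_\xi$ fill the $i$-th copy with $3i-2,3i-1,3i$, in the
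pattern $12/3$ if the $i$-th variable is true and $13/2$ otherwise. These
standard tableaux rectify to the shape $(2N,N)$. They differ by
elementary dual equivalences, so by Haiman's theory \cite{Haiman} they
vacate the same boxes under any sequence of ordinary slides. Hence
\[\Kinf(S_{\sigma_0},B_\xi)=(A_\xi,G_0)\]
with $G_0$ independent of $\xi$. Let $W_0$ be $G_0$ together with the
gadgets, the $i$-th gadget being placed around the $i$-th copy of
$(2,1)$.

By (F1), $S_{\sigma_0}$ is a $K$-rectification of $G_0$. By
\cite[Theorem~1.2]{TY}, every order $A$ therefore gives
$\Kinf(A,G_0)=(S_{\sigma_0},B)$ for some $B\in\INC(\theta)$. This $B$
rectifies each gadget to {\tt true} or {\tt false}. The order $A_\xi$
gives $B=B_\xi$, and hence gives $Y_\xi$.
\end{proof}

\subsection{Evaluating the formula}
Let $\Pi$ be the row with entries $\Pi_0\cup\cdots\cup\Pi_m$, and let
$\Pi'=(p_1<\cdots<p_r)$ list $\Pi_1\cup\cdots\cup\Pi_m$. Let $R$ be the
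row of all elements of $[1,n]$ other than the markers. Starting from the
configuration
\begin{equation}
\label{eqn:start}
(M,\ \Pi,\ R,\ Y_\xi,\ p_1-1,\ldots,p_r-1),
\end{equation}
we run the following program, which does not depend on $\xi$.
\begin{enumerate}
\item Cut $Y_\xi$ into $n$ rows, and each row into $n$ cells.
\item For each literal of each clause, copy the cell that would hold its
marker if that literal were false.
\item Feed all the cells, in order, to $R$.
\item Feed all the cells emitted by $R$, in order, to $\Pi$.
\item Cut the resulting row after column $(m+1)\ell+8$. Call the eastern
piece $\varepsilon$, and merge all blocks before it.
\end{enumerate}

\begin{Lemma}
\label{lemma:evaluate}
The final configuration is $(M,\varepsilon,R')$, where $R'$ does not
depend on $\xi$. If $\xi$ satisfies $\Phi$ then $\varepsilon$ is empty.
Otherwise $\varepsilon$ is one box, labeled $n$.
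\end{Lemma}
\begin{proof}
Consider a literal with marker $x$. If it is false, step (2) doubles $x$.
If it is true, the run containing $x$ is displaced by one box, so step (2)
doubles $x-1$ or $x+2$ instead.

In step (3), feeding $x-1$ emits $x+1$ and leaves the row unchanged.
Feeding $x$ emits $x+1$ and replaces it by $x$. A second $x$ emits $x+2$,
and feeding $x+2$ emits $x+3$; neither changes the row. So the letters
emitted for this literal are weakly increasing. They take three values if
the literal is false, and two if it is true.

Every other letter $a$ that is fed lies in the row and emits $a+1$. Hence
$R'$ is $[1,n]$ with the successors of the markers removed. The emitted
word is $u\Pi'$, where the letters of $u$ lie in $I_0\cup\cdots\cup I_m$.
The gadgets are read in the order of their variables. So for $j\geq1$ the
letters of $u$ in $I_j$ are weakly increasing, and they take $6+f_j$
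values, where $f_j$ is the number of false literals in clause $j$.

We claim that
\[\LIS(\Pi\,u\,\Pi')=(m+1)\ell+6+\max_j f_j.\]
For the lower bound, take $\Pi_0,\ldots,\Pi_{j-1}$ from $\Pi$, the values
in $I_j$ from $u$, and $\Pi_j,\ldots,\Pi_m$ from $\Pi'$.

For the upper bound, an increasing subsequence avoiding $u$ has length at
most $(m+1)\ell$. Otherwise, let its first and last letters from $u$ lie
in $I_i$ and $I_j$. Then it misses $\Pi_i,\ldots,\Pi_{j-1}$, and this loss
is at least its gain from $I_i,\ldots,I_{j-1}$. If $j\geq1$, its length is
therefore at most $(m+1)\ell+6+f_j$. If $j=0$, it misses $\Pi_0$, which
does not occur in $\Pi'$, so its length is at most $(m+1)\ell$. This
proves the claim.

After step (4), the row thus has length at most $(m+1)\ell+9$, with
equality exactly when $\xi$ violates a clause. Its last entry is $p_r=n$.
This determines $\varepsilon$, and Lemma~\ref{lemma:erase} determines the
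first block.
\end{proof}

\subsection{Forcing the program}
Let $\sigma$ be the inner shape of (\ref{eqn:start}), and suppose the
program has $k$ slides. Record them in an increasing tableau $Z$ on the
boxes removed from $\sigma$, labeling the first slide $k$ and the last
slide $1$.

Let $W$ be the skew tableau obtained from (\ref{eqn:start}) by putting
$W_0$ in place of $Y_\xi$. Its inner shape is $\sigma\cup\kappa$, where
$\kappa$ is a copy of $(2N,N)$ at one site. Put
\[\lambda=\big((k+2N)^{k+1},\ k+N\big).\]
We divide $\lambda$ into four parts:
\begin{itemize}
\item the \emph{core} $\{(i,j):i,j>k\}$, which is a translate of $(2N,N)$;
\item the diagonal boxes $(1,1),\ldots,(k,k)$;
\item $J^-=\{(i,j):j\leq k,\ j<i\}$;
\item $J^+=\{(i,j):i\leq k,\ i<j\}$.
\end{itemize}

We now define a map $f$ onto $\lambda$. It sends $\kappa$ to the core by
translation, and it sends each box of $Z$ labeled $i$ to $(i,i)$. Adjoin
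an antidiagonal of $|J^-|$ boxes strictly southwest of the bounding
rectangle of $\sigma$, and one of $|J^+|$ boxes strictly northeast of it,
enlarging the inner shape accordingly. Map these bijectively to $J^-$ and
$J^+$, following linear extensions of $\prec$.

Then $f$ is a layout. Condition (L1) holds because the diagonal boxes form
a chain northwest of the whole core. For (L2), note that $J^-$ is a lower
set and $J^+$ is an upper set for $\prec$. Moreover, a diagonal box is
$\prec$-incomparable with the other diagonal boxes and with the core.

Choose any $E$ filling the inner shape of the domain of $f$, and let $G$
be given by Proposition~\ref{prop:layout}. Define
\[T=G\cup W,\]
with the labels of $W$ shifted above those of $G$. Then $T$ has inner
shape $\lambda$, and it is constructed in polynomial time.

Let $A\in\INC(\lambda)$ be any rectification order. By (F1),
\[\Kinf_1(A,T)=E\cup\Kinf_1(A\circ f,W).\]
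The slides into the two antidiagonals never touch a label of $W$. The
labels of $A$ on the core exceed those on the diagonal boxes, and the
latter increase along the diagonal. So $A\circ f$ first rectifies $W_0$,
in the order given by the core of $A$, and then runs exactly our program.
Every order on the core arises from some $A$.

By Lemmas~\ref{lemma:choice} and~\ref{lemma:evaluate}, the
$K$-rectifications of $T$ are the tableaux $E\cup(M,\varepsilon,R')$. The
one with $\varepsilon$ nonempty always occurs, since some assignment
violates the first clause. The one with $\varepsilon$ empty occurs if and
only if $\Phi$ is satisfiable. These two have different shapes. This
completes the proof of Theorem~\ref{thm:hard}.\qed

\section{Concluding remarks}

\subsection{Prescribing the outcome}
The tableau $E\cup(M,\emptyset,R')$ can be written down without solving
$\Phi$. So it is {\sf NP}-complete to decide, given $T$ and $U$, whether
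$U$ is a $K$-rectification of $T$. For rigid $U$, a single rectification
answers this question.

\subsection{The remaining targets}
Some hypothesis is needed in Theorem~\ref{thm:reduction}. The tableau
$U=124/3$ is equivalent to $124/34$ \cite[Example~1.3]{TY}. Yet deleting
the first row or column of $U$, or the last row or column of its ordinary
reverse rectification, leaves a rigid tableau. On the other hand, the
rigid tableau $12/2$ satisfies neither (i), (ii) nor their transposes.

Theorem~\ref{thm:hard} concerns individual skew tableaux, and it does not
imply that rigidity is hard to recognize. So the following case of the
question of \cite{PP} is left open.

\begin{Problem}
Characterize the rigid straight tableaux to which neither
Theorem~\ref{thm:reduction} nor its transpose applies.
\end{Problem}

\end{document}
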